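\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\title{The elliptic Selberg integral in complex dimension and the Weyl group of type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\II}{I\!I}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oW}{\overline{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We construct a convergent analytic continuation of the elliptic Selberg integral in its dimension, for any number of parameters. It is an explicit series of integrals over the orthogonal groups $O(k)$, and the Selberg integrals of dimensions $0,1,2,\ldots$ are its residues along a geometric sequence of poles. The inverse of the coupling becomes a third base, and the function is symmetric in all three bases. For eight balanced parameters we prove that it is invariant under the full Weyl group of type $E_8$. For six balanced parameters it is a product of triple elliptic gamma functions. We also give a basic hypergeometric limit.
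\end{abstract}

\maketitle

\section{Introduction}
Van Diejen and Spiridonov \cite{vDS} introduced the elliptic Selberg integral as a multivariate version of the elliptic beta integral \cite{Spi}. It is an $n$-dimensional integral, depending on two bases $p,q$, a coupling $s$, and $N$ further parameters $u_r$. Rains \cite{Rtrafo} proved that, under a balancing condition, it is a product of elliptic gamma functions if $N=6$ and has a $W(E_7)$ symmetry if $N=8$.

Other transformations of this integral change its dimension. Van de Bult \cite{vdB} proved one that had been conjectured in \cite{REL} and \cite{SV}. It relates dimensions $n$ and $m$ by sending four parameters $u_r$, with product $s^{2+m-n}$, to $s/u_r$. For $N=8$, Rains \cite{Rtrafo,Rrec} found that a change of dimension extends the action of $W(E_7)$ to a partial action of $W(E_8)$, defined where both dimensions are integers; see also \cite{Noumi}. A further family, with $s^{k+1}=pq$, is derived in \cite{BCPS}. In all these identities $T=s^n$ behaves like one more parameter, although it is confined to a discrete set. This raises two questions. Do the integrals of all dimensions come from a single analytic function of $T$? If so, does that function have the full $E_8$ symmetry?

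Our main result, Theorem \ref{thmmain}, answers both questions affirmatively. The function lives in the range $|s|>1$, and it is an explicit power series in $T$ whose $k$-th coefficient is an integral over $O(k)$. Its residue at $T=s^n$ is the $n$-dimensional Selberg integral, up to a factor independent of $n$. It is symmetric in $p$, $q$ and $t=1/s$. For every $N$ it is invariant under $W(D_N)$, a group which contains van de Bult's change of parameters. For $N=8$ and balanced parameters it is invariant under $W(E_8)$, although the individual terms of the series are not. Thus one function carries the eight-parameter Selberg integrals of all dimensions, once for each of the $240$ roots and each of the three bases.

The closest earlier work is by Rains. In \cite{Rbc,Rker} he treats $s^n$ as an indeterminate in the coefficients of formal power series. He shows that this produces new formal symmetries (Macdonald duality and a plethystic symmetry), of which our symmetry in $q,t$ and our $W(D_N)$ symmetry are analytic counterparts. Our use of Zariski density is also taken from \cite{Rker}. There the continuation in the dimension is only a formal device, and the series for the associated kernel are not expected to converge. The idea of expanding a matrix integral in powers of $s^n$, with integrals over a second family of groups as coefficients, comes from the giant graviton expansions of \cite{AI,GL}, and the reduction to Gaussian averages is used in \cite{Murthy}. That triple gamma factors in the $E_7$ transformation point to six dimensions was observed in \cite{SV6}, following \cite{DG}. To our knowledge the series \eqref{eqI}, its convergence, and its $E_8$ symmetry are new.

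We prove analyticity on explicit domains, and not on the whole parameter space. These domains contain all real bases in $(-1,1)$, and they reach the pole $T=s^n$ when $p$, $q$ and the other parameters are small. We use Rains's $E_7$ transformation as an input, and we do not claim a new proof of van de Bult's identity.

Section \ref{secprelim} fixes the notation and recalls the results we need. Section \ref{secmain} contains the main theorem and its proof. Section \ref{seceval} gives the evaluation for $N=6$ and a basic hypergeometric limit. Section \ref{secorigin} computes the first terms of the $E_8$ function and compares them with the E-string theory.

\section{Preliminaries}\label{secprelim}
We always have $|p|,|q|<1$ and $|t|\neq 0,1$, except that $t=0$ is allowed in formulas not involving $s$. We put
\begin{gather*}
s=1/t,\qquad x=pqt,\qquad \delta=(1-p)(1-q),\\
D=(1-p)(1-q)(1-t),\qquad D_+=(1+p)(1+q)(1+t),
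\end{gather*}
and we fix square roots with $\sqrt s\sqrt t=1$. We write $(y;q)$, $(y;p,q)$ and $(y;p,q,t)$ for the products of $1-yq^i$, $1-yp^iq^j$ and $1-yp^iq^jt^l$ over all nonnegative exponents, and $(y;q)_n=\prod_{i=0}^{n-1}(1-yq^i)$. Signs $\pm$ in an argument indicate a product over all choices.

If $F$ is an expression in the parameters, $F^{(m)}$ is the result of raising every parameter to the $m$-th power. An alphabet $X$ is a sequence of power sums $X^{(1)},X^{(2)},\ldots$, and a symmetric function $\phi[X]$ is a polynomial in them. The alphabet of a matrix $g$ has power sums $\operatorname{tr} g^m$. Define
\[
\Omega[F]=\exp\sum_{m\geq1}\frac{F^{(m)}}{m},\qquad S^2F=\frac{F^2+F^{(2)}}2,\qquad \Lambda^2F=\frac{F^2-F^{(2)}}2 .
\]
So $\Omega$ turns sums into products, and $\Omega[y]=1/(1-y)$ for a monomial $y$. The elliptic gamma function and, for $|t|<1$, the triple elliptic gamma function are
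\[
\Gamma(y)=\frac{(pq/y;p,q)}{(y;p,q)}=\Omega\Big[\frac{y-pq/y}{\delta}\Big],\qquad
\Gamma^+(y)=(y;p,q,t)(x/y;p,q,t)=\Omega\Big[-\frac{y+x/y}{D}\Big].
\]
Note that $\Gamma^+(x/y)=\Gamma^+(y)$. We set
\[
\Gamma^+_*=\lim_{y\to1}\frac{\Gamma^+(y)}{1-y}=\Omega\Big[1-\frac{1+x}{D}\Big].
\]

Let $v=(v_1,\ldots,v_N)$ and $u_r=\sqrt s\,v_r$. For $|pq|<|s|<1$ and $|pq|<|u_r|<1$ the elliptic Selberg integral is
\[
\II_n(v)=\frac{(p;p)^n(q;q)^n\Gamma(s)^n}{2^nn!}\int
\prod_{i<j}\frac{\Gamma(sz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}
\prod_{i=1}^n\frac{\prod_{r=1}^N\Gamma(u_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})}\frac{dz_i}{2\pi i z_i},
\]
taken over unit circles. The following results are Theorems 6.1 and 9.7 of \cite{Rtrafo}, written in the variables $v_r$.

\begin{thm}\label{thmrains}
Let $T=s^n$. If $N=6$ and $T^2v_1\cdots v_6=x$, then
\[
\II_n(v)=\prod_{l=1}^n\Gamma(s^l)\prod_{i<j}\Gamma(s^lv_iv_j).
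\]
If $N=8$ and $T^2v_1\cdots v_8=x^2$, put $w^2=x/(Tv_1v_2v_3v_4)$, and let $v'_r=wv_r$ for $r\le4$ and $v'_r=v_r/w$ for $r\geq5$. Then
\[
\II_n(v)=\II_n(v')\prod_{l=1}^n\prod_{(i,j)\in P}\Gamma(s^lv_iv_j),
\]
where $P$ is the set of pairs $i<j$ with $j\le 4$ or $i\geq5$.
\end{thm}

Put $v_r^*=x/v_r$ and $B=\sum_r(v_r-v_r^*)$, and define
\begin{equation}\label{eqf}
f[X]=\Omega\left[\frac{(s(1-\delta)-x)\Lambda^2X-(p+q-2pq)S^2X+\sqrt s\,BX}{\delta}\right].
\end{equation}
With $X=\sum_i(z_i+z_i^{-1})$, the integral $\II_n$ is the integral of $f[X]\Omega[s\Lambda^2X]$ over the compact symplectic group $Sp(2n)$. We will often regard $f$ as a power series in the independent variables $p,q,v_r,v_r^*$. Its component of total degree $d$ is a symmetric function of degree at most $2d$.

To define $\II_n$ for $|s|>1$, let
\[
\Delta(z)=\prod_{i}(1-z_i^2)\prod_{i<j}\frac{(1-z_iz_j)(1-z_i/z_j)}{(1-sz_iz_j)(1-sz_i/z_j)},\qquad
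\langle\phi\rangle_n=\oint\phi[X]\,\Delta(z)\prod_i\frac{dz_i}{2\pi i z_i},
\]
where $|z_i|=\rho^{n+1-i}$ and $0<\rho<\min(1,1/|s|)$. By \cite{Mac72}, the sum of $1/\Delta(z^{-1})$ over the hyperoctahedral group equals $(s;s)_n/(1-s)^n$. If $|s|<1$ we may move the contours to the unit circle and symmetrize, which gives
\begin{equation}\label{eqnested}
(s;s)_n\,\II_n(v)=\langle f\rangle_n .
\end{equation}
For $s$ in any compact subset of $\mathbb C^*$, the right hand side is holomorphic in all parameters once $p,q,v_r,v_r^*$ are small. So \eqref{eqnested} is the analytic continuation of $\II_n$ in the coupling, and this is what we mean by $\II_n$ when $|s|>1$.

Finally we recall some facts about the Hall--Littlewood polynomials $P_\lambda(Y)=P_\lambda(Y;t)$ from \cite[III.4, III.5, VI.4, VI.9, VII.3]{Mac}. Let $\ell(\lambda)$ be the length of $\lambda$ and $b_\lambda=\prod_{i\geq1}(t;t)_{m_i(\lambda)}$. Call $\lambda$ even if all its parts are even. Then
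\begin{equation}\label{eqHL1}
\sum_\lambda b_\lambda P_\lambda(Y)P_\lambda(W)=\Omega[(1-t)YW],\qquad
\sum_{\lambda\text{ even}}P_\lambda(Y)=\Omega[S^2Y-t\Lambda^2Y].
\end{equation}
Let $W$ and $\oW$ be the alphabets of a matrix $g$ and of $g^{-1}$, and let $dg$ be normalized Haar measure. For $\ell(\lambda),\ell(\mu)\le k$ and $|t|<1$,
\begin{equation}\label{eqHL2}
\int_{U(k)}P_\lambda(W)P_\mu(\oW)\,\Omega[tW\oW]\,dg=\frac{\delta_{\lambda\mu}}{b_\lambda\,(t;t)_{k-\ell(\lambda)}},\qquad
\int_{O(k)}s_\lambda(W)\,dg=\begin{cases}1&\lambda\text{ even},\\0&\text{otherwise,}\end{cases}
\end{equation}
where $s_\lambda$ is a Schur function. Macdonald's operator at $q=0$ gives, in $M$ variables,
\begin{equation}\label{eqHL3}
\sum_{i=1}^M\prod_{j\neq i}\frac{ty_i-y_j}{y_i-y_j}\,P_\lambda(Y)\Big|_{y_i=0}=\Big(\sum_{i=\ell(\lambda)+1}^Mt^{M-i}\Big)P_\lambda(Y).
\end{equation}

\section{The main theorem}\label{secmain}
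Let $|t|<1$, and put
\[
E=\frac{D}{1+x},\qquad E'=\frac{(1-x)D_+}{1+x^2},\qquad a=\frac{E'-E}2,\qquad b=1-\frac{E+E'}2,\qquad c=\frac{xa}{(1-x)D}.
\]
In terms of $\xi=p+q+t+x$ and $\eta=1+pq+pt+qt$ we have $D=\eta-\xi$, $D_+=\eta+\xi$ and
\[
a=\frac{(1-x)(\xi-x^2\eta)}{1-x^4},\qquad b=1-\frac{(1-x)(\eta-x^2\xi)}{1-x^4}.
\]
So $a$, $b$ and $c$ are symmetric power series in $p,q,t$, with integer coefficients and no constant term. With $U=\sum_r(v_r+v_r^{-1})$ we define $Z_0=1$,
\[
Z_k(v)=\int_{O(k)}\prod_{r=1}^N\det(1-v_rg)\;\Omega\Big[aS^2W+b\Lambda^2W+\frac{x}{1+x}UW\Big]\,dg,
\]
and
\begin{equation}\label{eqI}
\cI(T;v)=\Omega\left[c+\frac{(x-x^4)\Lambda^2U-(x^2-x^3)S^2U}{(1-x^4)D}\right]\sum_{k=0}^\infty T^kZ_k(v).
\end{equation}

Consider the triples $(p,q,t)$ in the unit polydisc with $\Re E^{(m)}>0$ for all $m\geq1$. They form an open set, since $E^{(m)}\to1$ locally uniformly. Let $\cR$ be the component containing the origin. It contains the real cube $(-1,1)^3$ and the disc $p=q=0$, $|t|<1$.

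For $N=8$ we use the root system $\Phi$ of type $E_8$ consisting of the vectors $\pm e_i\pm e_j$ and the vectors $\frac12(\pm1,\ldots,\pm1)$ with an even number of minus signs. We regard $v$ as a point of the maximal torus of $E_8$, with characters $e^\beta=\prod_rv_r^{\beta_r}$. Let $\alpha=-\frac12(1,\ldots,1)$. The balancing condition $T^2v_1\cdots v_8=x^2$ is then solved by $T=xe^\alpha$.

\begin{thm}\label{thmmain}
\begin{enumerate}
\item[(i)] The series \eqref{eqI} converges to a holomorphic function on the domain
\[
(p,q,t)\in\cR,\qquad |xv_r^{\pm1}|<1,\qquad |xv_i^{\pm1}v_j^{\pm1}|<1\quad(i<j),\qquad |T|\prod_r\max(1,|v_r|)<1.
\]
It is symmetric in $p,q,t$. It is invariant under the group $W(D_N)$ generated by the permutations of the $v_r$ and the map $(T,v_1,v_2)\mapsto(Tv_1v_2,v_1^{-1},v_2^{-1})$.
\item[(ii)] Let $0<|t|<1$ and $R>1$. There is an $\epsilon>0$ such that $(T;t)\prod_{i<j}\Gamma^+(v_iv_j)\,\cI(T;v)$ extends holomorphically to the region $|T|<R$, $|p|,|q|,|v_r|,|x/v_r|<\epsilon$. In this region we have, for all $n\geq0$ with $|s^n|<R$,
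\begin{equation}\label{eqres}
\lim_{T\to s^n}(1-t^nT)\,\cI(T;v)=\frac{\II_n(v)}{\Gamma_*^+\prod_{i<j}\Gamma^+(v_iv_j)}.
\end{equation}
\item[(iii)] Let $N=8$. The function $\cE(v)=\cI(xe^\alpha;v)$ extends holomorphically to the domain
\[
(p,q,t)\in\cR,\qquad |xe^\beta|<1\quad(\beta\in\Phi),
\]
and it is invariant under $W(E_8)\times S_3$, where $S_3$ permutes $p,q,t$. All its Taylor coefficients in $p,q,t$ are virtual characters of $E_8$.
\end{enumerate}
\end{thm}

By (ii) and (iii), $\cE$ continues across the divisors $xe^\beta y^n=1$ for all $\beta\in\Phi$, $y\in\{p,q,t\}$ and $n\geq0$, in the regions obtained from (ii) by symmetry. The residue there is an $n$-dimensional Selberg integral with coupling $1/y$, whose bases are the other two of $p,q,t$. Note also that inverting $v_1,\ldots,v_4$ sends $u_r$ to $s/u_r$ and $T$ to $Tu_1u_2u_3u_4/s^2$. This is the change of parameters in \cite{vdB}.

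The proof rests on a linear functional $L_T$ on symmetric functions, whose values are polynomials in $T$. At $T=s^n$ it is an integral over $Sp(2n)$ (Lemma \ref{lemsp}). On the other hand, its expansion in powers of $T$ consists of integrals over $O(k)$ (Lemma \ref{lemo}). Applying it to $f$ leads to a Gaussian integral, in which the symmetry in $p,q,t$ appears (Lemma \ref{lemgauss}). The symplectic side then supplies the group $W(E_7)$, and the orthogonal side supplies $W(D_8)$. Together these generate $W(E_8)$. We begin with the estimate needed for convergence.

\begin{lemma}\label{lembound}
Let $(p,q,t)\in\cR$, and let $H$ be an alphabet with $|H^{(m)}|\le C\varrho^m$ for some $\varrho<1$. Then
\[
\int_{O(k)}\big|\Omega[aS^2W+b\Lambda^2W+HW]\big|\,dg
\]
is bounded by a constant which depends only on $C$, $\varrho$ and, locally uniformly, on $(p,q,t)$.
\end{lemma}
\begin{proof}
We have $aS^2W+b\Lambda^2W=\frac12(1-E)W^2+\frac12(E'-1)W^{(2)}$, and the numbers $W^{(m)}$ are real. Hence the integrand is at most $\psi[W]$, where
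\[
\psi[X]=\exp\sum_m\frac1m\Big(\frac{h_m}2(X^{(m)})^2+l_mX^{(m)}\Big),\qquad h_m=\max(0,1-\Re E^{(m)}),
\]
for certain real $l_m$. Both sequences decay geometrically, and $h_m<1$ for all $m$. So there is an $r<1$ such that $h'_m=r^{-2m}h_m$ and $l'_m=r^{-m}l_m$ still decay geometrically and $\sup h_m'<1$.

The expansion of $\psi$ into homogeneous components converges uniformly on $O(k)$. By \eqref{eqHL2}, the integral of $\psi$ is the sum of its Schur coefficients over the even $\lambda$ with $\ell(\lambda)\le k$. By the Cauchy--Schwarz inequality this is at most $(\sum_\lambda r^{2|\lambda|})^{1/2}\,\|\psi[X/r]\|$, where the norm is that of the Hall inner product. Monomials in the power sums are orthogonal and $\|(X^{(m)})^j\|^2=m^jj!$, so
\[
\|\psi[X/r]\|^2=\prod_m(1-h_m'^2)^{-1/2}\exp\frac{l_m'^2}{m(1-h'_m)}<\infty .
\]
All choices can be made locally uniformly.
\end{proof}

In the next definition $s$ is any nonzero number with $|s|\neq1$. A linear functional on symmetric functions of $X$ is determined by its value on the generating function $\Omega[(1-s)YX]$. Let
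\[
\Theta(Y)=\Omega[\Lambda^2Y-sS^2Y]=\prod_i(1-sy_i^2)\prod_{i<j}\frac{1-sy_iy_j}{1-y_iy_j},
\]
and define functionals $G$ and $L_T$ by
\[
G\big(\Omega[(1-s)YX]\big)=\Theta(Y),\qquad
L_T\big(\Omega[(1-s)YX]\big)=\Theta(Y)\sum_{\lambda\text{ even}}T^{\ell(\lambda)}P_\lambda(\sqrt s\,Y).
\]
Here $P_\lambda$ still has parameter $t=1/s$. For a symmetric function $\phi$ with rational coefficients, $L_T(\phi)$ is a polynomial in $T$ whose coefficients are rational functions of $s$. Its degree is at most $\frac12\deg\phi$, because $\ell(\lambda)\le|\lambda|/2$ for even $\lambda$.

\begin{lemma}\label{lemsp}
For all $n\geq0$ we have $L_{s^n}(\phi)=\langle\phi\rangle_n$.
\end{lemma}
\begin{proof}
Let $Y=y_1+\cdots+y_M$ with small distinct $y_j$, and put
\[
J_n(Y)=\big\langle\Omega[(1-s)YX]\big\rangle_n=\Big\langle\prod_{i,j}\frac{(1-sy_jz_i)(1-sy_j/z_i)}{(1-y_jz_i)(1-y_j/z_i)}\Big\rangle_n .
\]
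We integrate over $z_1$. The only poles inside the contour are $z_1=0$ and $z_1=y_i$. The first contributes $s^MJ_{n-1}(Y)$. At $z_1=y_i$, the factors of $\Delta$ which couple $z_1$ to the other variables cancel the factors which couple $y_i$ to them. The contribution is
\[
(1-s)(1-sy_i^2)\prod_{j\neq i}\frac{(1-sy_iy_j)(y_i-sy_j)}{(1-y_iy_j)(y_i-y_j)}\;J_{n-1}(Y-y_i).
\]
For $K_n=J_n/\Theta$ the resulting recurrence reads
\[
K_n=s^MK_{n-1}+(1-s)s^{M-1}\sum_i\prod_{j\neq i}\frac{ty_i-y_j}{y_i-y_j}\,K_{n-1}\Big|_{y_i=0}.
\]
By \eqref{eqHL3} the operator on the right multiplies $P_\lambda$ by $s^M+(1-s)\sum_{i=\ell(\lambda)+1}^Ms^{i-1}=s^{\ell(\lambda)}$. By \eqref{eqHL1} we have $K_0=1/\Theta=\sum_{\lambda\text{ even}}P_\lambda(\sqrt s\,Y)$. Hence $K_n=\sum_{\lambda\text{ even}}s^{n\ell(\lambda)}P_\lambda(\sqrt s\,Y)$. As $M$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lemo}
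For $0<|t|<1$ and $|T|<1$ we have
\[
\frac{L_T(\phi)}{(T;t)}=\sum_{k=0}^\infty T^k\int_{O(k)}\Omega[tS^2W]\;G\big(\phi[X-\sqrt t\,W]\big)\,dg,
\]
where $G$ acts on the alphabet $X$.
\end{lemma}
\begin{proof}
We first show that, for $\ell(\lambda)\le k$,
\begin{equation}\label{eqvanish}
\int_{O(k)}P_\lambda(W)\,\Omega[tS^2W]\,dg=\begin{cases}1/(b_\lambda\,(t;t)_{k-\ell(\lambda)})&\lambda\text{ even},\\0&\text{otherwise.}\end{cases}
\end{equation}
This is one of the vanishing integrals of \cite{RV,Ven}; here is a short proof. It suffices to compare the two sides modulo an arbitrary power $t^J$. Neither side changes if we add $2$ to each of $\lambda_1,\ldots,\lambda_k$. So we may assume that $\lambda_k$ is so large that
\[
F=P_\lambda(W)\,\Omega[tW\oW-t\Lambda^2\oW]
\]
is, modulo $t^J$, a symmetric polynomial in the eigenvalues of $g$. On $O(k)$ we have $\oW=W$, so $F$ restricts to the integrand in \eqref{eqvanish}. For a symmetric polynomial $F$, the formulas \eqref{eqHL2} and the case $t=0$ of \eqref{eqHL1} give $\int_{O(k)}F=\int_{U(k)}F\,\Omega[S^2\oW]$, the last factor being expanded formally. By \eqref{eqHL1} this equals $\sum_{\mu\text{ even}}\int_{U(k)}P_\lambda(W)P_\mu(\oW)\Omega[tW\oW]$. Now \eqref{eqHL2} gives \eqref{eqvanish}.

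Take $\phi=\Omega[(1-s)YX]$. Since $-(1-s)\sqrt t=(1-t)\sqrt s$, we have
\[
G\big(\phi[X-\sqrt t\,W]\big)=\Theta(Y)\,\Omega[(1-t)\sqrt s\,YW]=\Theta(Y)\sum_\lambda b_\lambda P_\lambda(\sqrt s\,Y)P_\lambda(W).
\]
By \eqref{eqvanish}, the $k$-th integral in the lemma is $\Theta(Y)\sum P_\lambda(\sqrt s\,Y)/(t;t)_{k-\ell(\lambda)}$, summed over the even $\lambda$ with $\ell(\lambda)\le k$. Summing over $k$ with $\sum_jT^j/(t;t)_j=1/(T;t)$ completes the proof.
\end{proof}

Define the quadratic expression
\[
\cQ(F)=\frac1{2D}\left(\frac{(1-x)F^{(2)}}{1+x^2}-\frac{F^2}{1+x}\right).
\]

\begin{lemma}\label{lemgauss}
As power series in $p,q,v_r,v_r^*$ we have
\[
\Omega[tS^2W]\;G\big(f[X-\sqrt t\,W]\big)=\Omega\Big[c-\frac{1+x}D+\frac1{1-t}+\cQ(B)\Big]\;\Omega\Big[aS^2W+b\Lambda^2W-\frac{BW}{1+x}\Big].
\]
\end{lemma}
\begin{proof}
With $A=(1-s)Y$, the definition of $G$ reads $G(\Omega[AX])=\Omega[(\Lambda^2A)/(1-s)]$. Thus under $G$ the $X^{(m)}$ are independent formal Gaussian variables. Their variances are $m/\sigma_m$, where $\sigma_m=1-s^m$. Their means are $\mu_m=0$ for odd $m$ and $\mu_{2j}=-1/(1-s^j)$. For a Gaussian variable $y$ with mean $\nu$ and variance $m/\sigma$, the expectation of $\exp((hy^2/2+ly)/m)$ is
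\begin{equation}\label{eqgauss}
\Big(\frac{\sigma}{\sigma-h}\Big)^{1/2}\exp\frac1{2m}\left(\frac{(l+\sigma\nu)^2}{\sigma-h}-\sigma\nu^2\right),
\end{equation}
as a power series in $h$ and $l$. We apply this to $y=X^{(m)}-t^{m/2}W^{(m)}$, so that $\nu=\mu_m-t^{m/2}W^{(m)}$, and we read off $h$ and $l$ from \eqref{eqf}. Using $sx=pq$ we find
\[
\sigma-h=\Big(\frac{(1-s)(1+x)}\delta\Big)^{(m)},\qquad
l+\sigma\nu=\Big(\frac{\sqrt s\,(B+DW)}{\delta}\Big)^{(m)}-\Big(\frac{(1+s)(1-x)}\delta\Big)^{(m/2)},
\]
where the last term is present only for even $m$.

Now multiply \eqref{eqgauss} over all $m$, and use $(1-s)\delta=-sD$. The square roots give
\[
\Omega\Big[-\frac12\Big(\frac p{1-p}+\frac q{1-q}+\frac x{1-x^2}\Big)\Big].
\]
The terms $(l+\sigma\nu)^2/(\sigma-h)$ and $-\sigma\nu^2$ contribute to the argument of $\Omega$ the expressions
\[
\cQ(B+DW)-\frac{(1-x)^2D_+}{4(1+x^2)D}\qquad\text{and}\qquad\Lambda^2W-tS^2W+\frac{1+t}{4(1-t)},
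\]
respectively. The sum of these two vanishes at $p=q=v_r=v_r^*=0$, so the rearrangement is valid for power series. It remains to note the two identities
\[
\Lambda^2W+\cQ(B+DW)=\cQ(B)+aS^2W+b\Lambda^2W-\frac{BW}{1+x}
\]
and
\[
-\frac12\Big(\frac p{1-p}+\frac q{1-q}+\frac x{1-x^2}\Big)-\frac{(1-x)^2D_+}{4(1+x^2)D}+\frac{1+t}{4(1-t)}=c-\frac{1+x}D+\frac1{1-t}.
\]
The first follows from $D^{(2)}=DD_+$. The second is checked by multiplying by $D$ and substituting $D=\eta-\xi$, $D_+=\eta+\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
(i) Let $0<\theta<1$. For $|y|\le1$ we have $|1-y|\le\frac2{1+\theta}|1-\theta y|$. For $g\in O(k)$ we have
\begin{equation}\label{eqdet}
\det(1-g/v_r)=(-v_r)^{-k}\det(g)\det(1-v_rg).
\end{equation}
Let $\tilde v_r$ be whichever of $v_r^{\pm1}$ lies in the closed unit disc. Lemma \ref{lembound} with $H=xU/(1+x)-\theta\sum_r\tilde v_r$ gives
\[
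|Z_k(v)|\le C_\theta\Big(\frac2{1+\theta}\Big)^{Nk}\prod_r\max(1,|v_r|)^k,
\]
locally uniformly. Taking $\theta$ close to $1$ shows that the sum in \eqref{eqI} converges locally uniformly on the stated domain. The prefactor converges there as well. Symmetry in $p,q,t$ and in the $v_r$ is clear. Invariance under the remaining generator follows from \eqref{eqdet}, since $U$ does not change and $\det(g)^2=1$.

(ii) Regard $v_r$ and $v_r^*$ as independent, and put
\[
\cF=\Omega[c+\cQ(B)]\sum_{k=0}^\infty T^k\int_{O(k)}\Omega\Big[aS^2W+b\Lambda^2W-\frac{BW}{1+x}\Big]\,dg .
\]
By Lemma \ref{lembound} this is holomorphic for $(p,q,t)\in\cR$ and $|T|,|v_r|,|v_r^*|<1$. Let $V=\sum v_r$ and $\overline V=\sum v_r^{-1}$. When $v_r^*=x/v_r$ we have $B=V-x\overline V$, and therefore
\[
-\frac B{1+x}=-V+\frac{xU}{1+x},\qquad
\cQ(B)+\frac{\Lambda^2V+x\Lambda^2\overline V}{D}=\frac{(x-x^4)\Lambda^2U-(x^2-x^3)S^2U}{(1-x^4)D}.
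\]
Since $\Omega[-VW]=\prod_r\det(1-v_rg)$, this shows that $\cF=\prod_{i<j}\Gamma^+(v_iv_j)\,\cI$.

Fix $t$ with $0<|t|<1$, and let $\Psi(T;v)=L_T(f)$, a power series in $p,q,v_r,v_r^*$. Apply Lemma \ref{lemo} to each coefficient of $f$ and use Lemma \ref{lemgauss}. We obtain
\begin{equation}\label{eqkey}
\cF=\Omega\Big[\frac{1+x}D-\frac1{1-t}\Big]\,\frac{\Psi(T;v)}{(T;t)}
\end{equation}
as an identity of Taylor series in $p,q,v_r,v_r^*$. In particular $\Psi$ converges for $|T|<1$ on a polydisc in these variables.

The component $\Psi_d$ of total degree $d$ is a polynomial in $T$ of degree at most $d$. By Cauchy's estimate there are $C$ and $\epsilon_1$ such that $|\Psi_d|\le C$ for all $d$, for $|T|\le\frac12$, on the polydisc of radius $\epsilon_1$. The degree bound then gives $|\Psi_d|\le C(2R)^d$ for $|T|\le R$ on the same polydisc. By homogeneity, $\Psi$ converges for $|T|\le R$ on the polydisc of radius $\epsilon_1/2R$. This proves the first assertion.

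By Lemma \ref{lemsp} and \eqref{eqnested} we have
\begin{equation}\label{eqpsin}
\Psi(s^n;v)=(s;s)_n\,\II_n(v)
\end{equation}
for small parameters. Moreover $(1-t^nT)/(T;t)$ tends to $1/((t;t)(s;s)_n)$ as $T\to s^n$, and $1/(t;t)=\Omega[t/(1-t)]$. Inserting this in \eqref{eqkey} gives \eqref{eqres}.

(iii) Inverting $v_1$ and $v_2$ multiplies $e^\alpha$ by $v_1v_2$. So by (i) the function $\cE$ is holomorphic and $W(D_8)\times S_3$-invariant on the domain $\cD$ given by
\[
(p,q,t)\in\cR,\qquad|xv_i^{\pm1}v_j^{\pm1}|<1\quad(i<j),\qquad|x|\prod_r\max(|v_r|,|v_r|^{-1})^{1/2}<1 .
\]
It is a function on the torus of $E_8$, since $-1\in O(k)$ makes it even in $v$. For each $w\in W(E_8)$ the set $\cD\cap w\cD$ is connected. Indeed, $\cR$ is connected, and the fibres over $\cR$ are convex in $\log|v|$ and contain the compact torus.

Let $\gamma=\frac12(-1,-1,-1,-1,1,1,1,1)$. This root is orthogonal to $\alpha$. For $T=xe^\alpha$ we have $e^\gamma=x/(Tv_1v_2v_3v_4)$, so the reflection $s_\gamma$ is the map $v\mapsto v'$ of Theorem \ref{thmrains}. We claim that
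\begin{equation}\label{eqformal}
\Psi(T;v)=\Psi(T;v')\;\Omega\Big[\frac{T-1}{D}\sum_{(i,j)\in P}\Big(v_iv_j-\frac{x}{Tv_iv_j}\Big)\Big],\qquad T=xe^\alpha,
\end{equation}
holds as a power series in $\varepsilon$ after the substitution
\[
p=\varepsilon^2p_0,\qquad q=\varepsilon^2q_0,\qquad v_r=\varepsilon y_r .
\]
Under this substitution $v_r'$ is proportional to $\varepsilon$, both $x/v_r$ and $x/v'_r$ are proportional to $\varepsilon^3$, and $T=p_0q_0t\,(y_1\cdots y_8)^{-1/2}$ is independent of $\varepsilon$. So every coefficient of \eqref{eqformal} is a Laurent polynomial in $q_0$, and is rational in $s$.

Take $0<|s|<1$, fix $p_0$ and $y$, and choose $q_0$ such that $T=s^n$. Then $(T-1)/(1-t)=s+\cdots+s^n$, and the last factor in \eqref{eqformal} equals $\prod_{l=1}^n\prod_P\Gamma(s^lv_iv_j)$. By \eqref{eqpsin}, which also holds for $|s|<1$, the claim becomes the transformation in Theorem \ref{thmrains} for small $\varepsilon$. Hence each coefficient of \eqref{eqformal} is correct for infinitely many $q_0$, and thus for all $q_0$. Being rational in $s$, it is then correct for $|s|>1$ too. This proves the claim.

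Return to $|t|<1$, and take $|T|<1$ and $\varepsilon$ small. Now all series in \eqref{eqformal} converge, the point lies in $\cD\cap s_\gamma\cD$, and the last factor equals $\prod_P\Gamma^+(v_iv_j)/\Gamma^+(Tv_iv_j)$. If $(i,j)\notin P$, then $v_i'v_j'=v_iv_j$. If $(i,j)\in P$, let $(i',j')$ be the complementary pair in the same group of four indices. Then $v_i'v_j'=x/(Tv_{i'}v_{j'})$, so $\Gamma^+(v_i'v_j')=\Gamma^+(Tv_{i'}v_{j'})$. Therefore \eqref{eqformal} says that $\Psi(T;v)/\prod_{i<j}\Gamma^+(v_iv_j)$ is invariant under $s_\gamma$. By \eqref{eqkey} we get $\cE(v)=\cE(v')$ on a nonempty open subset of $\cD\cap s_\gamma\cD$, and hence on all of it.

The group $W(E_8)$ is generated by $W(D_8)$ and $s_\gamma$. So $\cE$ is $W(E_8)$-invariant near the product of $p=q=t=0$ with the compact torus. By connectedness, $\cE\circ w=\cE$ on $\cD\cap w^{-1}\cD$ for every $w$. Thus $\cE$ extends to an invariant holomorphic function on $\bigcup_ww\cD$.

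To identify this union, put $\nu_r=\log|v_r|$ and consider the Weyl chamber
\[
|\nu_1|\le\nu_2\le\cdots\le\nu_7,\qquad\nu_2+\cdots+\nu_7\le\nu_1+\nu_8 .
\]
There we have $\frac12\sum_r|\nu_r|\le\nu_8+|\nu_1|\le\nu_7+\nu_8$. So a point of the chamber with $|xe^\beta|<1$ for all $\beta\in\Phi$ lies in $\cD$. Conversely, every point of $\cD$ satisfies these inequalities. Hence the union is the domain in the theorem.

Finally, for $T=xe^\alpha$ each power of $T$ and each occurrence of $U$ in \eqref{eqI} is accompanied by a power of $x$. All arguments of $\Omega$ are integer combinations of characters, and a virtual character of $O(k)$ has integer mean. So each Taylor coefficient of $\cE$ is a finite integer combination of the $e^\lambda$, with $\lambda$ in the root lattice. Being $W(E_8)$-invariant, it is a virtual character.
\end{proof}

\section{An evaluation and its basic hypergeometric limit}\label{seceval}
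The same argument lifts the elliptic Selberg evaluation to an evaluation with three bases. For a set of indices $J$ we write $v_J=\prod_{r\in J}v_r$.

\begin{cor}\label{coreval}
Let $N=6$. Under the balancing condition $T^2v_1\cdots v_6=x$ we have, on the domain of Theorem \ref{thmmain}(i),
\[
\cI(T;v)=\frac1{\Gamma^+(T)\prod_{i<j}\Gamma^+(Tv_iv_j)}=\prod_{\substack{J\subset\{1,\ldots,6\}\\|J|\text{ even}}}\frac1{(Tv_J;p,q,t)}.
\]
\end{cor}
\begin{proof}
Substitute $p=\varepsilon^3p_0$, $v_r=\varepsilon y_r$ and $q=\varepsilon^3T^2y_1\cdots y_6/(p_0t)$. We claim that
\[
\Psi(T;v)=\Omega\Big[\frac{T-1}{D}\Big(1-\frac xT+\sum_{i<j}\Big(v_iv_j-\frac x{Tv_iv_j}\Big)\Big)-\frac{T-1}{1-t}\Big]
\]
as power series in $\varepsilon$. The coefficients of both sides are Laurent polynomials in $T$ and rational in $s$. For $|s|<1$ and $T=s^n$ the claim is the evaluation in Theorem \ref{thmrains}, by \eqref{eqpsin}. Hence it holds in general. Inserting it in \eqref{eqkey} gives the corollary for $|T|<1$ and small $\varepsilon$. The general case follows by analytic continuation, as in the proof of Theorem \ref{thmmain}(iii).
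\end{proof}

\begin{cor}
Let $(0,q,t)\in\cR$, $|T|<1$ and $0<|v_r|<1$ for $1\le r\le5$, and put $w=T^2v_1\cdots v_5$. Then
\[
\sum_{k=0}^\infty T^k\int_{O(k)}\frac{\prod_{r=1}^5\det(1-v_rg)}{\det(1-wg)}\,\Omega[(q+t)S^2W-qt\Lambda^2W]\,dg
=\frac{\prod_{r=1}^5(wv_r^{\pm1};q,t)}{(w^2;q,t)\prod_J(Tv_J;q,t)},
\]
where $J$ runs over the subsets of $\{1,\ldots,5\}$ of even size.
\end{cor}
\begin{proof}
By continuity we may assume $qtT\neq0$. Put $v_6=x/w$ in Corollary \ref{coreval} and let $p\to0$. Then $a\to q+t$, $b\to-qt$ and $xU\to w$. The prefactor in \eqref{eqI} tends to $(w^2;q,t)/\prod_r(wv_r^{\pm1};q,t)$. Lemma \ref{lembound} allows us to take the limit term by term.
\end{proof}

\section{Expansion at the origin}\label{secorigin}
The first terms of $\cE$ can be read off from \eqref{eqI}, and they give a direct check of the $E_8$ symmetry. We label the irreducible characters of $E_8$ by their dimension.

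\begin{cor}\label{corexp}
We have
\[
\cE=1+\frac{x\,(\chi_{248}+p+q+t)}{D}+x^2\big(\chi_{27000}+O(p,q,t)\big).
\]
\end{cor}
\begin{proof}
Let $\sigma$ and $\sigma'$ be the half-spin characters of $\mathfrak{so}(16)$, with $\sigma$ containing the weight $\alpha$. Modulo $x^2$, the prefactor in \eqref{eqI} is $1+x(\Lambda^2U+p+q+t)/D$ and the term $k=1$ is $x\sigma/D$. Since $\Lambda^2U+\sigma=\chi_{248}$, this gives the first two terms. The remainder, divided by $x^2$ and evaluated at the origin, is
\[
1+S^2(\Lambda^2U)-S^2U+\sigma(\Lambda^2U+1)-\sigma'U+e^{2\alpha}\int_{O(2)}\prod_{r=1}^8\det(1-v_rg)\,dg .
\]
By skew Howe duality the last term is the irreducible character of $\mathfrak{so}(16)$ with extreme weight $2\alpha$, of dimension $6435$. The total decomposes as $1+128+1820+5304+6435+13312$, which is the restriction of $\chi_{27000}$.
\end{proof}

These terms are the ones expected in the superconformal index of the rank one E-string theory in six dimensions. They correspond to the $E_8$ currents, the stress tensor, and the functions of degree two on the minimal nilpotent orbit. The residue \eqref{eqres} for $n=0$ is the index of the $29$ free hypermultiplets on that orbit. The residues for $n>0$ fit the general picture of \cite{GRR}, in which residues of an index describe defects of codimension two. We therefore conjecture that $\cE$ is this index, for which integral expressions of a different kind were proposed in \cite{KKK,LV}. None of the results above depends on this interpretation. It suggests that $\prod_{\beta\in\Phi}(xe^\beta;p,q,t)\,\cE$ is holomorphic on the whole torus for all $|p|,|q|,|t|<1$, which we have not proved.

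\end{document}
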